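\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Brill-Noether Existence on Graphs via Uniform $\mathbb{R}$-Divisors and Chip-Firing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manjunath proved a Brill-Noether existence theorem for $\mathbb{R}$-divisors on an arbitrary graph, with a loss measured by the stretch factor of the graph. We give a short proof that starts from the definition of rank and uses neither the geometry of lattices nor the Riemann-Roch theorem. It shows that one of two explicit divisors always has enough rank. The same proof yields divisors with integer coefficients when the prescribed degree and rank are integers. We also show that, for $\mathbb{R}$-divisors, the stretch factor can be replaced by the constant four.
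\end{abstract}

\section{Introduction}

Much of the theory of linear series on an algebraic curve has a counterpart on a finite graph. Baker and Norine \cite{BakNor07} defined the rank of a divisor on a graph and proved that it obeys a Riemann-Roch formula. The next question, as for curves, is which pairs of degree and rank must occur. On a smooth projective curve of genus $g$, the answer is governed by the number $\rho(g,r,d)=g-(r+1)(g-d+r)$. By the work of Kempf \cite{Kem71} and of Kleiman and Laksov \cite{KleLak72}, a divisor of degree $d$ and rank at least $r$ exists whenever $\rho(g,r,d)\geq 0$.

In what follows, $G$ is a connected multigraph without loops. It has $n\geq 2$ vertices and $m$ edges, and its genus $g=m-n+1$ is positive. Baker \cite[Conjecture 3.9]{Bak08} predicted that the same bound holds on $G$.

\begin{conjecture}\label{baker_conj}{\rm ({\bf Baker})}
If the integers $r\geq 0$ and $0\leq d\leq 2g-2$ satisfy $\rho(g,r,d)\geq 0$, then some divisor on $G$ has rank exactly $r$ and degree at most $d$.
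\end{conjecture}

The prediction is correct once the edges may be subdivided \cite{Bak08}, and Christ and Ma \cite{ChrMa23} bounded the amount of subdivision required. Atanasov and Ranganathan \cite{AtaRan18} settled the case $g\leq 5$. Cools, Draisma, Payne and Robeva \cite{CooDraPayRob12} constructed graphs on which the bound cannot be improved. For the present state of the problem see \cite{Man26}, where it is proved up to a constant factor, near degree $g-1$, for several families of expanders.

Manjunath \cite{Man19} proposed a version of Conjecture \ref{baker_conj} in which $r$, $d$ and the coefficients of the divisor are real numbers. His main theorem establishes it up to the \emph{stretch factor}
\[
\kappa=\max\{1,\lceil n(n-1)/m\rceil\}.
\]
Our purpose is to give a simple proof of this theorem.

\begin{theorem}\label{main_theo}{\rm \cite[Theorem 1.7]{Man19}}
Let $r\geq 0$ and $0\leq d\leq 2g-2$ be real numbers with
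\[
\kappa(r+1)(g-d+r)\leq g.
\]
Then some $\mathbb{R}$-divisor on $G$ has rank exactly $r$ and degree at most $d$.
\end{theorem}

The argument has two by-products. The first concerns ordinary divisors. In \cite[Theorem 1.10]{Man19} these are obtained by rounding, which may change the rank by as much as $2n-2$. No such error is necessary.

\begin{theorem}\label{int_theo}
If $r$ and $d$ in Theorem \ref{main_theo} are integers, then the divisor can be chosen with integer coefficients.
\end{theorem}

The second concerns sparse graphs, where $\kappa$ is large. On trivalent graphs, for instance, it grows linearly with $n$.

\begin{theorem}\label{four_theo}
For every $G$, Theorem \ref{main_theo} remains true with $4$ in place of $\kappa$.
\end{theorem}

Theorem \ref{four_theo} makes essential use of fractional coefficients, and we do not claim an integral version of it.

\medskip

{\bf Methods:} Let $\one$ be the divisor with coefficient one at each vertex and let $K_G$ be the canonical divisor. We consider the two $\mathbb{R}$-divisors of degree $d$
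\[
\frac{d}{n}\cdot\one \qquad\text{and}\qquad K_G-\frac{2g-2-d}{n}\cdot\one.
\]
A lower bound on the rank of the first is immediate from the definition. For the second, we count chips in a chip-firing game. If both bounds were smaller than $r$, we would obtain $\kappa m<n(n-1)$, contrary to the definition of $\kappa$. So one of the two has rank at least $r$, and we remove chips from it until the rank is exactly $r$. The complete proof occupies Sections \ref{def_sect} and \ref{rank_sect} and Subsection \ref{main_subsect}, and it quotes no result from the literature.

The closest earlier argument is \cite[Remark 4.10]{Man19}, which is credited there to an anonymous referee. It combines the divisor $r\cdot\one$ with Riemann-Roch duality to treat graphs with $g\geq n^2$, and it notes that a similar argument works for ordinary divisors on dense graphs. We owe the use of uniform divisors to that remark. The same divisors are implicit in the extremal points of \cite[Proposition 3.11]{Man19}. What we add is that they suffice on every graph, and that their ranks can be bounded without any duality theorem.

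Our chip count (Lemma \ref{fire_lem}) is a variant of the theorem of Bj\"orner, Lov\'asz and Shor \cite{BjoLovSho91} that their game terminates when there are fewer chips than edges. Charging one chip to each edge is a standard device in this subject, see \cite[Chapter 14]{GodRoy01}. The link between that game and linear systems appears in \cite[Section 5]{BakNor07}.

\medskip

{\bf A Comparison:} The table lists what each argument relies on. Riemann-Roch refers to the version for $\mathbb{R}$-divisors \cite{JamMir13}, \cite[Appendix A]{Man19}. The rank formula is the expression for the rank as a minimum over non-special divisors \cite[Proposition 2.5]{Man19}.

\begin{center}
\begin{tabular}{||l|c|p{6.3cm}||}
\hline
Argument & Graphs & Ingredients\\
\hline
\cite[Theorem 1.7]{Man19} & all & Rank formula, Riemann-Roch, covering radii of the Laplacian lattice \cite{AmiMan10}, Minkowski sums of simplices, thickening of $G$\\
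\hline
\cite[Remark 4.10]{Man19} & $g\geq n^2$ & Rank formula, Riemann-Roch\\
\hline
This paper & all & Definition of rank, one chip count\\
\hline
\end{tabular}
\end{center}

\section{$\mathbb{R}$-Divisors and their Rank}\label{def_sect}

Our definitions are those of \cite[Section 2]{Man19}. An \emph{$\mathbb{R}$-divisor} is a formal sum $D=\sum_v D(v)\,(v)$ over the vertices of $G$ with real coefficients, and a \emph{divisor} is one with integer coefficients. Its \emph{degree} is $\deg D=\sum_v D(v)$, and $\deg^+D$ is the sum of its positive coefficients. Inequalities between $\mathbb{R}$-divisors are read coefficientwise, and $D$ is \emph{effective} if $D\geq 0$. The \emph{canonical divisor} is $K_G=\sum_v(\val(v)-2)(v)$, where $\val(v)$ is the valency of $v$. It has degree $2m-2n=2g-2$.

We think of $D(v)$ as a quantity of chips at $v$. To \emph{fire} $v$ is to send one chip from $v$ along each edge incident to it. Two $\mathbb{R}$-divisors are \emph{linearly equivalent} if they are related by finitely many firings and their inverses, that is, if they differ by the Laplacian of an integer-valued function. The set of effective $\mathbb{R}$-divisors linearly equivalent to $D$ is denoted by $|D|$. It is empty if $\deg D<0$. If it is empty, then so is $|D'|$ for every $D'\leq D$.

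\begin{definition}{\rm ({\bf Rank})}
The rank $\rk(D)$ of an $\mathbb{R}$-divisor $D$ is given by
\[
\rk(D)+1=\inf\{\deg E:\ E\geq 0,\ |D+\one-E|=\emptyset\},
\]
where $E$ ranges over $\mathbb{R}$-divisors.
\end{definition}

Thus $\rk(D)\geq r$ means that $|D+\one-E|\neq\emptyset$ for every effective $E$ of degree less than $r+1$.

\begin{lemma}\label{cont_lem}
Any two $\mathbb{R}$-divisors satisfy $\rk(D)\leq\rk(D')+\deg^+(D-D')$. Consequently the rank is continuous, and if $\rk(D)\geq r\geq 0$, then some $\mathbb{R}$-divisor of degree at most $\deg D$ has rank exactly $r$.
\end{lemma}

\begin{proof}
Let $P$ be the positive part of $D-D'$, so that $D-P\leq D'$. If $|D'+\one-E|$ is empty, then so is $|D+\one-(P+E)|$. This gives the inequality, and exchanging $D$ and $D'$ gives continuity. For a fixed vertex $q$, the function $t\mapsto\rk(D-t(q))$ is at least $r$ at $t=0$ and equals $-1$ for $t>\deg D+n$. Hence it takes the value $r$ at some $t\geq 0$.
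\end{proof}

\section{Lower Bounds on Rank via Chip-Firing}\label{rank_sect}

\begin{lemma}\label{fire_lem}
Let $F$ be an effective $\mathbb{R}$-divisor with $\deg F<m+\min_v F(v)$. Then $F$ is linearly equivalent to an $\mathbb{R}$-divisor $F'$ with $F'(v)\leq\val(v)$ for all $v$.
\end{lemma}

\begin{proof}
Starting from $F$, fire a vertex that holds more chips than its valency, and repeat for as long as there is one. All coefficients stay non-negative. We have to show that the process stops.

Suppose that it does not. Then some vertex fires infinitely often. Each of its neighbours receives infinitely many chips but never holds more than $\deg F$, and so also fires infinitely often. As $G$ is connected, every vertex fires.

Let $q$ be the vertex whose first firing comes last, and pause just before that firing. Every edge has an end other than $q$, so every edge has carried a chip. The most recent chip carried by an edge is still at the end that received it, because a later firing of that end would have sent another chip along the edge. This accounts for $m$ distinct chips. In addition, $q$ has not fired and retains its initial amount $F(q)$. Hence $\deg F\geq m+F(q)$, a contradiction.
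\end{proof}

\begin{proposition}\label{rank_prop}
Let $A$ be an effective $\mathbb{R}$-divisor with smallest coefficient $\mu$. Then
\[
\rk(A)\geq\mu\qquad\text{and}\qquad\rk(K_G-A)\geq g-1-\deg A+\mu.
\]
\end{proposition}

\begin{proof}
If $E\geq 0$ and $\deg E<\mu+1$, then $A+\one-E$ is itself effective. This is the first bound.

For the second, let $E\geq 0$ with $\deg E<g-\deg A+\mu$, and put $F=A+\one+E$. Every coefficient of $F$ is at least $\mu+1$, and $\deg F<g+n+\mu=m+\mu+1$. Take $F'$ as in Lemma \ref{fire_lem}. Then $K_G-A+\one-E=K_G+2\cdot\one-F$ is linearly equivalent to $K_G+2\cdot\one-F'$, which is effective.
\end{proof}

\section{Existence of $\mathbb{R}$-Divisors of Prescribed Rank}

\subsection{The Bound in terms of the Stretch Factor}\label{main_subsect}

Given real numbers $r\geq 0$ and $0\leq d\leq 2g-2$, put
\[
r'=g-1-d+r,\qquad d'=2g-2-d.
\]
Then $d'\geq 0$ and $(r+1)(g-d+r)=(r+1)(r'+1)$. We also have the symmetric relations
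\begin{equation}\label{sym_eq}
d=g-1+r-r',\qquad d'=g-1+r'-r.
\end{equation}

\begin{lemma}\label{num_lem}
Suppose that $c(r+1)(r'+1)\leq g$ for a real number $c\geq 1$. If $nr>d$ and $nr'>d'$, then
\[
\frac{2m}{n}<r+r'+2<\frac{2(n-1)}{c}.
\]
\end{lemma}

\begin{proof}
Adding the two assumed inequalities gives $n(r+r')>2g-2=2m-2n$, which is the lower bound. Since $d,d'\geq 0$, both $r$ and $r'$ are positive. By (\ref{sym_eq}), the inequality $nr>d$ says that $g<(n-1)r+(r'+1)$. Therefore
\[
c(r'+1)r+c(r'+1)\leq g<(n-1)r+c(r'+1),
\]
and so $c(r'+1)<n-1$. By symmetry $c(r+1)<n-1$. The sum of these two is the upper bound.
\end{proof}

{\bf Proof of Theorem \ref{main_theo}:} Since $\kappa m\geq n(n-1)$, the conclusion of Lemma \ref{num_lem} is impossible for $c=\kappa$. Hence $nr\leq d$ or $nr'\leq d'$. We apply Proposition \ref{rank_prop} in each case.
\begin{enumerate}
\item If $nr\leq d$, then $D=(d/n)\cdot\one$ has degree $d$ and $\rk(D)\geq d/n\geq r$.
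\item If $nr'\leq d'$, then $D=K_G-(d'/n)\cdot\one$ has degree $d$ and, by (\ref{sym_eq}),
\[
\rk(D)\geq g-1-d'+d'/n\geq g-1-d'+r'=r.
\]
\end{enumerate}
Lemma \ref{cont_lem} now gives an $\mathbb{R}$-divisor of rank exactly $r$ and degree at most $d$. \qed

\subsection{A Bound Independent of the Graph}

When $n$ is large, a third explicit divisor is available. In this subsection only, we use the following result of Baker and Norine \cite[Theorem 1.9]{BakNor07}: every divisor $X$ of degree at least $g$ has $|X|\neq\emptyset$, and some divisor $\nu$ of degree $g-1$ has $|\nu|=\emptyset$.

\begin{proposition}\label{half_prop}
Fix a vertex $q$, and let $D$ be the $\mathbb{R}$-divisor of degree $d$ with $D(v)=1/2$ for all $v\neq q$. If $r+r'+2\leq(n-1)/2$, then $\rk(D)\geq r$.
\end{proposition}

\begin{proof}
Let $E\geq 0$ with $\deg E<r+1$, and let $X=\lfloor D+\one-E\rfloor$, rounded coefficientwise. For real $e\geq 0$ we have $\lfloor 3/2-e\rfloor\geq 1-2e$. Indeed, the left side is $1$ if $e\leq 1/2$, and otherwise it exceeds $1/2-e>1-2e$. Thus $X(v)\geq D(v)+1/2-2E(v)$ for $v\neq q$, while $X(q)>D(q)-2E(q)$. Summing over the vertices,
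\[
\deg X>d+\frac{n-1}{2}-2(r+1)\geq d+r'-r=g-1.
\]
So $\deg X\geq g$ and $|X|\neq\emptyset$. As $X\leq D+\one-E$, we get $|D+\one-E|\neq\emptyset$.
\end{proof}

{\bf Proof of Theorem \ref{four_theo}:} If $nr\leq d$ or $nr'\leq d'$, argue as in the proof of Theorem \ref{main_theo}. Otherwise Lemma \ref{num_lem} with $c=4$ gives $r+r'+2<(n-1)/2$, and we conclude by Proposition \ref{half_prop} and Lemma \ref{cont_lem}. \qed

\begin{remark}
\rm If $g-d+r\geq 0$, then the degree in Theorems \ref{main_theo} and \ref{four_theo} can be taken to be exactly $d$. Both proofs produce an $\mathbb{R}$-divisor $D$ of degree $d$ and rank at least $r$. The divisor $\nu$ above has rank $-1$ (Lemma \ref{agree_lem} below). By Lemma \ref{cont_lem}, $D_0=\nu+(d-g+1)(q)$ has rank at most $\max\{-1,d-g\}\leq r$. It also has degree $d$, and by continuity the rank equals $r$ somewhere on the segment from $D_0$ to $D$. For $\kappa=1$, this recovers the stronger form of existence in \cite[Proposition 4.8]{Man19}. \qed
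\end{remark}

\section{Existence of Divisors with Integer Coefficients}

The Baker-Norine rank of a divisor $D$ is one less than the least degree of an effective divisor $E$ with $|D-E|=\emptyset$. The following fact is noted in \cite{Man19}. We include a direct proof.

\begin{lemma}\label{agree_lem}
For a divisor $D$, the number $\rk(D)$ is the Baker-Norine rank of $D$.
\end{lemma}

\begin{proof}
Let $E$ be an effective $\mathbb{R}$-divisor with $|D+\one-E|=\emptyset$. Since $D-\lfloor E\rfloor\leq D+\one-E$, we have $|D-\lfloor E\rfloor|=\emptyset$. So the Baker-Norine rank is at most $\rk(D)$.

Conversely, let $E$ be an effective divisor with $|D-E|=\emptyset$. Every divisor linearly equivalent to $D-E$ has a coefficient that is at most $-1$. Hence $|D+\one-(E+\epsilon\cdot\one)|=\emptyset$ for all $\epsilon>0$, and $\rk(D)+1\leq\deg E$.
\end{proof}

{\bf Proof of Theorem \ref{int_theo}:} The numbers $r'$ and $d'$ are now integers, and as before $nr\leq d$ or $nr'\leq d'$. In the first case, let $D$ be a divisor of degree $d$ whose coefficients are all at least $\lfloor d/n\rfloor\geq r$. In the second, let $A$ be a divisor of degree $d'$ whose coefficients are all at least $\lfloor d'/n\rfloor\geq\max\{0,r'\}$, and put $D=K_G-A$. In both cases $\deg D=d$, and $\rk(D)\geq r$ by Proposition \ref{rank_prop}.

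Now remove chips from a fixed vertex, one at a time. By Lemmas \ref{cont_lem} and \ref{agree_lem}, the rank is always an integer and drops by at most one at each step. It eventually reaches $-1$, so at some step it equals $r$. \qed

\end{document}
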